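# The basin problem for hyperbolic SRB measures without domination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Araujo and Pinheiro state that the ergodic and geometric basins of a hyperbolic SRB measure coincide when the measure lives on an attracting set with a dominated splitting. We treat an arbitrary ergodic hyperbolic SRB measure of a $C^{1+\alpha}$ diffeomorphism, in any dimension, with no attracting set and no domination. We determine, up to zero volume, which points lie on stable manifolds of typical points. Under a local condition much weaker than domination, *every* point of the ergodic basin is exponentially asymptotic to an orbit in the support. The reverse inclusion stated by Araujo and Pinheiro is false, even for a $C^\infty$ topologically mixing diffeomorphism of $\mathbb T^4$.

## 1. Introduction

Throughout, $f$ is a $C^{1+\alpha}$ diffeomorphism of a closed Riemannian manifold $M$, with $0<\alpha\le1$. The measure $\mu$ is an ergodic hyperbolic SRB measure: its Lyapunov exponents are nonzero and of both signs, and its conditional measures on unstable manifolds are absolutely continuous. "Mod 0" refers to Lebesgue measure. Put
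$$e_n(x)=\frac1n\sum_{i<n}\delta_{f^ix},\qquad B(\mu)=\{x:e_n(x)\to\mu\},$$
$$G(X)=\{x: d(f^nx,f^ny)\to0\text{ for some }y\in X\}.$$
Define $W^s(X)\subset G(X)$ by requiring exponential convergence. For a compact invariant set $\mathcal A$, let $B(\mathcal A)=\{x:\omega(x)\subset\mathcal A\}$. The *basin problem* is to compare the ergodic basin $B(\mu)$ with these geometric and topological basins.

### Previous results

Stable manifolds of $\mu$-typical points fill a subset of $B(\mu)$ of positive volume [PS]. They fill the whole topological basin mod 0 for Axiom A attractors [Bo] and for the Hénon-like attractors of [BV].

The first main theorem of Araujo and Pinheiro [AP] assumes that $\operatorname{supp}\mu$ lies in an attracting set $\mathcal A$ with a dominated splitting separating the positive and negative exponents. (Their $cu$-Gibbs states are SRB measures by [LY, Br].) It asserts that, mod 0,
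$$G(\operatorname{supp}\mu)=B(\mu),\qquad\text{and}\qquad B(\mathcal A)=G(\mathcal A)=B(\mu)\ \text{ if $\mathcal A$ is transitive.}\tag{1.1}$$

The strongest related results I know show that almost every point with suitable hyperbolicity lies in the basin of some SRB measure.

- Cao and Mi [CM, Theorem B] treat $C^{1+\alpha}$ attracting sets with a dominated splitting.
- Burguet [Bu] treats $C^r$ surface diffeomorphisms and exponents above $R(f)/r$, where $R(f)$ is the maximal growth rate of derivatives.
- Ben Ovadia and Burguet [BB] treat $C^\infty$ diffeomorphisms in any dimension. Their $C^r$ version needs the $k$-th exponent to exceed $3k^2R(f)/(r-1)$, which is impossible for $r\le2$.

### New results

Let $E^u\oplus E^s$ be the Oseledets splitting of $\mu$ and $u=\dim E^u$. Let $\Lambda$ be the sum of the positive exponents, and let $2\chi$ be the least modulus of an exponent. Put
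$$L=\log\max_x\|Df_x^{\pm1}\|,\qquad \varepsilon=\frac{\alpha\chi^2}{30L},\qquad \Lambda_n(x)=\frac1n\log\|\wedge^uDf^n_x\|.$$

**Theorem 1.** *The measure $\mu$ has a weak\* open neighbourhood $\mathcal U$, in the space of all probability measures, such that the sets*
$$Y_n=\{x\in M:\ e_n(x)\in\mathcal U,\ \Lambda_n(x)>\Lambda-\varepsilon\}$$
*have the following properties.*

*(a) If $x\in Y_n$ for all large $n$, there is $y\in\operatorname{supp}\mu$ with $d(f^nx,f^ny)=O(e^{-\chi n/2})$.*

*(b) If $X$ is Borel and $\mu(X)=1$, then Lebesgue almost every point that lies in infinitely many $Y_n$ belongs to $W^s(X)$.*

*(c) There is a Borel set $X_0$ with $\mu(X_0)=1$ such that $e_n(x)\to\mu$ and $\Lambda_n(x)\to\Lambda$ for every $x\in W^s(X_0)$.*

Part (c) is classical. It shows that the criterion in (b) is necessary as well as sufficient:
$$W^s(X_0)=\limsup_n Y_n=\{x\in B(\mu):\Lambda_n(x)\to\Lambda\}\quad\text{mod }0.$$

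The condition on $\Lambda_n$ is often automatic. Let $\hat M$ be the bundle of tangent $u$-planes, and write $\hat y=(y,E^u(y))$. Let $\hat\mu$ be the image of $\mu$ under $y\mapsto\hat y$. Let $\Sigma=\operatorname{supp}\hat\mu$, with fibres $\Sigma_y$. Consider the condition

**(T)** For $\mu$-almost every $y$, every plane in $\Sigma_y$ is transverse to $E^s(y)$.

Under the hypotheses of [AP] we have $\Sigma_y=\{\hat y\}$, so (T) holds. By ergodicity, it suffices to check (T) on a set of positive measure. For example, it suffices to have one coordinate ball of positive measure and one closed cone $\mathcal C$ with $E^u\subset\mathcal C$ and $E^s\cap\mathcal C=\{0\}$ almost everywhere in that ball. Nothing is required elsewhere.

**Theorem 2.** *Assume (T). If $x_j\in M$, $n_j\to\infty$ and $e_{n_j}(x_j)\to\mu$, then $\Lambda_{n_j}(x_j)\to\Lambda$. Hence, after shrinking $\mathcal U$, Theorem 1 holds with $Y_n=\{x:e_n(x)\in\mathcal U\}$.*

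**Corollary 3.** *Assume (T), and take $\mathcal U$ as in Theorem 2.*

1. *$B(\mu)\subset W^s(\operatorname{supp}\mu)\subset G(\operatorname{supp}\mu)$, with no exceptional set.*
2. *$B(\mu)=G(X)=W^s(X)$ mod 0 for every Borel set $X\subset B(\mu)$ with $\mu(X)=1$.*
3. *Let $\mathcal A\supset\operatorname{supp}\mu$ be compact and invariant. Then $B(\mathcal A)=G(\mathcal A)=B(\mu)$ mod 0 if and only if almost every $x\in B(\mathcal A)$ has $e_n(x)\in\mathcal U$ infinitely often.*

This follows at once from Theorems 1 and 2 and the inclusions $W^s(X)\subset G(X)\subset B(\mu)$ and $G(\operatorname{supp}\mu)\subset G(\mathcal A)\subset B(\mathcal A)$.

One cannot replace $X$ by $\operatorname{supp}\mu$ in item 2, nor the criterion in item 3 by transitivity.

**Theorem 4.** *For every $\varepsilon'>0$ there is a topologically mixing $C^\infty$ diffeomorphism of $\mathbb T^4$ with an ergodic hyperbolic SRB measure $\mu$ such that:*

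- *$E^u\oplus E^s$ extends to a dominated splitting of $T\mathbb T^4$;*
- *$\operatorname{supp}\mu=\mathbb T^4$ and $\operatorname{Leb}B(\mu)<\varepsilon'$.*

Here $G(\operatorname{supp}\mu)=\mathbb T^4$, so both assertions in (1.1) fail with $\mathcal A=\mathbb T^4$. This also proves Conjecture 4 of [AP], that the ergodic and geometric basins of a hyperbolic $cu$-Gibbs state can be essentially different. The transitive examples with intermingled basins in [BoP, CGS] already conflict with the second assertion of (1.1). The failure of the first appears to be new.

In the settings of [CM, Bu, BB], Theorem 1(b) overlaps with those works. What is new is that it holds in class $C^{1+\alpha}$, in every dimension, without domination, however small the exponents are. I know of no earlier version of the pointwise Theorems 1(a) and 2 without domination, in any regularity. I do not decide whether $\Lambda_n\to\Lambda$ almost everywhere on $B(\mu)$ when (T) fails.

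The proofs use no result of [AP]. They draw on hyperbolic times [ABV], on effective hyperbolicity [CP, CDP], and on lifting to tangent planes as in [Bu, BB]. The flattening in Section 6 adapts an idea of Katok [Ka].

## 2. Preliminaries

Let $\hat f(x,E)=(fx,Df_xE)$. Give $\hat M$ a Riemannian metric for which the projection to $M$ is 1-Lipschitz. Put $J_n(x,E)=\log\operatorname{Jac}(Df^n_x|E)$. This is the $n$-th Birkhoff sum of the continuous function $J=J_1$, and $n\Lambda_n(x)=\max_EJ_n(x,E)$.

Write $E(r)$ for the closed $r$-ball in $E$. For small $r$, an *$(r,K)$-disc at $(x,E)$* is a set
$$\exp_x\{v+\psi(v):v\in E(r)\},$$
where $\psi:E(r)\to E^\perp$ satisfies $\psi(0)=0$ and $D\psi(0)=0$, and $D\psi$ has $\alpha$-Hölder constant at most $K$.

We use four standard facts.

**(P1) Pesin blocks** [BP]. There are compact sets $P=\operatorname{supp}(\mu|_P)$, of measure arbitrarily close to 1, on which the local stable and unstable manifolds vary continuously in the $C^1$ topology. For $y\in P$, we have $W^s_{\rm loc}(y)\subset W^s(\{y\})$, and $W^u_{\rm loc}(y)$ is an $(r_P,K_P)$-disc at $\hat y$, with $r_P,K_P$ independent of $y$.

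**(P2) Absolute continuity** [PS; BP, §8.6]. Given $P$ and $K$, the following holds for all small $r$. For each $y\in P$ there are open neighbourhoods $Q_y$ of $y$ in $P$ and $V_y$ of $\hat y$ in $\hat M$ such that every $(r,K)$-disc at a point of $V_y$ crosses each $W^s_{\rm loc}(z)$, $z\in Q_y$, exactly once, with angle bounded below. The holonomies between these discs are absolutely continuous, with uniformly bounded Jacobians.

**(P3) SRB densities** [LY, Br]. The unstable conditional measures are equivalent to leaf volume. So if $\mu(Y)>0$, then for almost every $z\in Y$ each neighbourhood of $z$ in its unstable manifold meets $Y$ in positive leaf volume. If $\mu(Y)=1$, then $Y$ has full volume in almost every unstable manifold.

Apply the last statement to the set of regular points $z$ with $\hat z\in\Sigma$. Since $\Sigma$ is closed, we can and do choose all Pesin blocks so that
$$(z,T_zW^u_{\rm loc}(y))\in\Sigma\qquad\text{for all }y\in P,\ z\in W^u_{\rm loc}(y).\tag{2.1}$$
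In particular $W^u_{\rm loc}(y)\subset\operatorname{supp}\mu$.

**(P4) Perturbation of exponents** [Ru, Theorem 4.1]. If $y$ is Oseledets regular and $d(f^nx,f^ny)\to0$ exponentially, then each exterior power of $Df^n_x$ has the same exponential growth rate as that of $Df^n_y$.

Fact (P4) proves Theorem 1(c): take for $X_0$ the set of regular points in $B(\mu)$ that have the exponents of $\mu$.

**Lemma 5.** *Let $\nu$ be an $\hat f$-invariant probability projecting to $\mu$. Let $t=\nu\{(x,E):E\cap E^s(x)=\{0\}\}$. Then*
$$\nu\ge t\hat\mu\qquad\text{and}\qquad\int J\,d\nu\le\Lambda-4\chi(1-t).$$

*Proof.* The top exponent of $\wedge^uDf$ is $\Lambda$, with Oseledets line $\wedge^uE^u$. All its other exponents are at most $\Lambda-4\chi$. So, over almost every $x$, there are two cases.

- If $E$ is transverse to $E^s(x)$, then $J_n(x,E)/n\to\Lambda$ and $d(Df^nE,E^u(f^nx))\to0$.
- Otherwise $\lim J_n(x,E)/n\le\Lambda-4\chi$.

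Birkhoff's theorem gives the bound on $\int J\,d\nu$. The restriction of $\nu$ to the transverse planes is invariant. By dominated convergence, $d(E,E^u(x))$ has integral zero for this restriction. Its projection is invariant and at most $\mu$, so it equals $t\mu$ by ergodicity. Hence the restriction is $t\hat\mu$. ∎

Let $N\ge1$ and $(x,E)\in\hat M$, and put $E'=Df^NE$. With respect to $E\oplus E^\perp$ and $E'\oplus E'^\perp$, write
$$Df^N_x=\begin{pmatrix}A&B\\0&C\end{pmatrix}.$$
Thus $C$ is the induced map between the quotient spaces. Define the open set
$$\Gamma=\Gamma_N=\{(x,E):\|A^{-1}\|<e^{-\chi N},\ \|C\|<e^{-\chi N}\}.$$
For $\Omega\subset\hat M$ put $\Omega^*=\bigcap_{j=0}^{N-1}\hat f^{-j}\Omega$. If $\hat f^{kN}\xi\notin\Omega$, then $\hat f^i\xi\notin\Omega^*$ for $(k-1)N<i\le kN$. Hence
$$\#\{0\le k<m:\hat f^{kN}\xi\notin\Omega\}\le1+\tfrac1N\#\{0\le i<mN:\hat f^i\xi\notin\Omega^*\}.\tag{2.2}$$
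We use the same notation and inequality for subsets of $M$.

**Lemma 6.** *For $\mu$-almost every $y$, every compact set of $u$-planes at $y$ transverse to $E^s(y)$ is contained in $\Gamma_N^*$ for all large $N$.*

*Proof.* Let $\tau=\chi/4$. By Oseledets regularity, uniformly for $0\le j\le N$,
$$\|Df^N|E^s(f^jy)\|+\|(Df^N|E^u(f^jy))^{-1}\|=O(e^{(-2\chi+\tau)N}).$$
Also, the projections of the splitting at $f^iy$ have norm $O(e^{\tau N})$ for $0\le i\le2N$.

For $E$ in the compact set, $Df^iE$ is the graph of a linear map $E^u(f^iy)\to E^s(f^iy)$ whose norm is bounded uniformly in $i\ge0$ and $E$. Consider the projection $Df^iE\to E^u(f^iy)$ along $E^s$, and the quotient map $E^s(f^iy)\to T_{f^iy}M/Df^iE$. These isomorphisms commute with $Df$. For $i\le 2N$, they and their inverses have norm $O(e^{\tau N})$. Therefore at $\hat f^j(y,E)$ both $\|A^{-1}\|$ and $\|C\|$ are $O(e^{(-2\chi+3\tau)N})=o(e^{-\chi N})$. ∎

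**Choice of constants.** Let $\theta=\alpha\chi/(30L)$, so that $\varepsilon=\theta\chi$ and $\theta<1$. By Lemma 6, fix $N$ such that
$$e^{\chi N/2}\ge2,\qquad\hat\mu(\Gamma^*)>1-\theta/8,$$
and, if (T) holds, also
$$\mu\{y:\Sigma_y\subset\Gamma^*\}>1-\theta/8.\tag{2.3}$$
Then fix a Pesin block $P$ with $\mu(P)>1-\theta/(16N)$, and let $\hat P=\{\hat y:y\in P\}$. Write
$$g=f^N,\qquad\hat g=\hat f^N,\qquad\lambda=\chi N,\qquad\ell=LN.$$
Note that $\lambda\le\ell$ and $\ell\theta=\alpha\lambda/30$.

## 3. Two geometric lemmas

For $\xi\in\hat M$ write $\xi_k=(x_k,E_k)=\hat g^k\xi$. The maps $g_k=\exp_{x_{k+1}}^{-1}\circ g\circ\exp_{x_k}$ are defined on balls of a uniform radius. Their derivatives have a uniform $\alpha$-Hölder constant $H$. Let $A_k,B_k,C_k$ be the blocks of $Dg_k(0)$, and set
$$(a_k,b_k)=\begin{cases}(e^{-\lambda},e^{-\lambda/2})&\text{if }\xi_k\in\Gamma,\\(e^{\ell},e^{2\ell})&\text{otherwise.}\end{cases}$$
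Then $\|A_k^{-1}\|,\|C_k\|\le a_k\le b_k/2$ and $\|B_k\|\le e^\ell$.

There are $\eta\in(0,1)$ and $H_1$, independent of $\xi$ and $k$, with the following property. Let $p\in T_{x_k}M$ and let $S:E_k\to E_k^\perp$ be linear, with $|p|,\|S\|\le\eta$. Then $Dg_k(p)$ maps the graph of $S$ to the graph of a linear map $\Phi_k(p,S):E_{k+1}\to E_{k+1}^\perp$. Moreover $\Phi_k(0,0)=0$ and
$$\|\Phi_k(p,S)-\Phi_k(p',S')\|\le b_k^2\|S-S'\|+H_1|p-p'|^\alpha,\tag{3.1}$$
$$\|\pi_{k+1}Dg_k(p)(I+S)-A_k\|\le1/(2a_k),\tag{3.2}$$
where $\pi_{k+1}$ is the orthogonal projection to $E_{k+1}$.

Indeed, if $T_{ij}$ are the blocks of $T=Dg_k(p)$, then
$$\Phi_k=(T_{21}+T_{22}S)(T_{11}+T_{12}S)^{-1}.$$
This is smooth in $(T,S)$ near the points $(Dg_k(0),0)$, which lie in a compact family. At those points its $S$-derivative is $\dot S\mapsto C_k\dot SA_k^{-1}$, of norm at most $b_k^2/4$. This gives (3.1), and (3.2) follows by uniform continuity.

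We also take $\eta$ so small that $v\mapsto\exp_x(v+\psi(v))$ changes lengths by a factor at most 2, for every graph of slope at most $\eta$ inside the $\eta$-ball.

Call $m\ge1$ a *hyperbolic time* for $\xi$ if
$$\#\{k\le i<m:\xi_i\notin\Gamma\}\le\theta(m-k)\qquad\text{for all }0\le k<m.$$
Let $q=e^{-\alpha\lambda/4}$.

**Lemma 7 (large discs).** *There are $r_0,K,c_0>0$ with the following property. Let $D$ be a smooth embedded $u$-manifold without boundary, let $x\in D$, and put $\xi=(x,T_xD)$. For every sufficiently large hyperbolic time $m$ of $\xi$, there are nested compact neighbourhoods $D_m(x,r)$, $0<r\le r_0$, of $x$ in $D$ such that:*

1. *$g^mD_m(x,r)$ is an $(r,K)$-disc at $\xi_m$, of slope at most $\eta$;*
2. *for $0\le k\le m$, each point of $g^kD_m(x,r)$ is joined to $x_k$ by a path in $g^kD$ of length at most $2rq^{m-k}$;*
3. *the Jacobian of $g^m|D$ varies by a factor at most $c_0$ on $D_m(x,r_0)$.*

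*Proof.* Put $H_2=2H_1e^{2\ell}$ and $K=1+H_2(1-q)^{-2}$. Choose $r_0$ with $2r_0\le\eta$ and $Kr_0^\alpha\le\eta$. Since $m$ is a hyperbolic time,
$$\prod_{i=k}^{m-1}\max(b_i^\alpha,b_i^3)\le e^{(m-k)(-\alpha\lambda/2+7\ell\theta)}\le q^{m-k}.\tag{3.3}$$

The manifold $D$ contains a $(\rho,K_0)$-disc at $\xi$ for some $\rho,K_0$. Take $m$ so large that $r_0q^m\le\rho$ and $(m+1)K_0q^m\le1$. Define
$$\rho_k=r_0\prod_{i=k}^{m-1}b_i,\qquad K_{k+1}=b_k^{2+\alpha}K_k+H_2.$$
By (3.3), $\rho_k\le r_0q^{m-k}$. Expanding the recursion and applying (3.3) to each term gives
$$K_k\rho_k^\alpha\le r_0^\alpha\Big(K_0q^m+H_2\sum_{j=1}^kq^{m-j}\Big).$$
Consequently
$$\sum_{k=0}^mK_k\rho_k^\alpha\le Kr_0^\alpha\le\eta.\tag{3.4}$$
In particular $K_m\le K$.

We construct inductively a $(\rho_k,K_k)$-disc at $\xi_k$, starting inside $D$, each contained in the image of the previous one. Suppose the $k$-th disc is the graph of $\psi_k$. By (3.4), the estimates (3.1) and (3.2) apply along this graph. Put
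$$\phi_k(v)=\pi_{k+1}g_k(v+\psi_k(v)).$$
By (3.2), $\phi_k-A_k$ is $1/(2a_k)$-Lipschitz. So $\phi_k$ is injective with $b_k$-Lipschitz inverse. By the contraction principle, its image contains $E_{k+1}(\rho_k/b_k)=E_{k+1}(\rho_{k+1})$.

Over this ball, the image of the graph is the graph of a map $\psi_{k+1}$ that vanishes at $0$ together with its derivative. By (3.1), the Hölder constant of $D\psi_{k+1}$ is at most $(b_k^2K_k+2H_1)b_k^\alpha\le K_{k+1}$. This completes the induction.

Let $D_m(x,r)$ be the preimage under $g^m$ of the part of the last disc over $E_m(r)$. Item 1 holds. Pulling back radial segments by the maps $\phi_k^{-1}$ gives item 2. Finally, the logarithmic Jacobian of $g$ on $u$-planes is $\alpha$-Hölder in the point and Lipschitz in the plane. So the total distortion is at most a constant times $\sum_k(\rho_k^\alpha+K_k\rho_k^\alpha)$, which is uniformly bounded by (3.4). ∎

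The next lemma controls tangent planes as well as points. Its conclusion at time $n$ uses hypotheses only at times before $n$. Both features are essential for Theorem 2.

**Lemma 8 (shadowing inside the support).** *There are $\delta_0,c_1>0$ with the following property. Let $0<\delta\le\delta_0$ and $y\in P$, and let $d(\xi,\hat y)\le\delta$. Suppose that $n\ge0$ and*
$$\#\{0\le i<k:\xi_i\notin\Gamma\}\le\theta k\qquad\text{for all }k\le n.\tag{3.5}$$
*Then there is $z\in W^u_{\rm loc}(y)$ such that, for $0\le k\le n$,*
$$d(g^kz,x_k)\le c_1\delta e^{-\lambda k/2},\qquad d(\xi_k,\Sigma)\le c_1\delta^\alpha e^{-\alpha\lambda k/3}.$$

*Proof.* Put $\kappa=2\ell\theta=\alpha\lambda/15$ and $\sigma=\lambda/2+2\kappa$. Then $\sigma<\lambda$ and $\sigma\le(1+\alpha)\lambda/2$. By (3.5), for $0\le j\le k\le n$,
$$\prod_{i=j}^{k-1}a_i\le e^{-\lambda(k-j)+\kappa k},\qquad\prod_{i=j}^{k-1}b_i^2\le e^{-\lambda(k-j)+\alpha\lambda k/6}.\tag{3.6}$$

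We will choose a constant $R\ge1$, and then $\delta_0$ small in terms of $R$. The letter $c$ denotes constants independent of $R,\delta,n,\xi,y$.

The disc $W^u_{\rm loc}(y)$ has uniform size and uniformly Hölder tangent planes, and $d(\xi,\hat y)\le\delta$. So for small $\delta_0$, in the chart at $x_0$, it contains the graph of a map $\psi:E_0(R\delta)\to E_0^\perp$ with
$$\|D\psi\|\le c(R\delta)^\alpha,\qquad|\psi|\le2\delta.$$

Write $g_k(p)=Dg_k(0)p+h_k(p)$, so that $|h_k(p)|\le H|p|^{1+\alpha}$. Let $h_k^1,h_k^2$ be the components of $h_k$ in $E_{k+1}$ and $E_{k+1}^\perp$. Consider the compact convex set of sequences
$$p_k=v_k+w_k\in E_k\oplus E_k^\perp,\qquad|p_k|\le R\delta e^{-\lambda k/2},\qquad0\le k\le n.$$
Map such a sequence continuously to the sequence $(v_k'+w_k')$ defined by
$$w_0'=\psi(v_0),\qquad w_{k+1}'=C_kw_k'+h_k^2(p_k),$$
$$v_n'=0,\qquad v_k'=A_k^{-1}\big(v_{k+1}'-B_kw_k'-h_k^1(p_k)\big).$$
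If $HR^{1+\alpha}\delta_0^\alpha\le1$, then $|h_k(p_k)|\le\delta e^{-\sigma k}$. By (3.6),
$$|w_k'|\le\delta e^{\kappa k}\Big(2e^{-\lambda k}+\sum_{j<k}e^{-\lambda(k-j-1)-\sigma j}\Big)\le c\delta e^{-(\sigma-\kappa)k},$$
$$|v_k'|\le c\delta\sum_{j=k}^{n-1}e^{-\lambda(j+1-k)+\kappa(j+1)}e^{-(\sigma-\kappa)j}\le c\delta e^{-\lambda k/2}.$$
Fix $R$ large enough that the convex set is mapped into itself. By Brouwer's theorem there is a fixed point. It satisfies $g_k(p_k)=p_{k+1}$, and $z=\exp_{x_0}p_0$ lies in $W^u_{\rm loc}(y)$. This proves the first estimate.

Put $S_0=D\psi(v_0)$ and $S_{k+1}=\Phi_k(p_k,S_k)$. As long as the slopes stay below $\eta$, (3.1) gives $\|S_{k+1}\|\le b_k^2\|S_k\|+H_1|p_k|^\alpha$. By (3.6),
$$\|S_k\|\le c(R\delta)^\alpha\sum_{j=0}^ke^{-\lambda(k-j)+\alpha\lambda k/6-\alpha\lambda j/2}\le c(R\delta)^\alpha e^{-\alpha\lambda k/3}.$$
For small $\delta_0$ this is below $\eta$, so by induction it holds for all $k\le n$. In the chart at $x_k$, the pair $(p_k,\operatorname{graph}S_k)$ represents $\hat g^k(z,T_zW^u_{\rm loc}(y))$. This point lies in $\Sigma$, by (2.1) and the invariance of $\Sigma$. The second estimate follows. ∎

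## 4. Proof of Theorem 1

### The neighbourhood $\mathcal U$

Fix $r\le\min(r_0/9,r_P)$ small enough for (P2) with the constant $\max(K,K_P)$. Cover $\hat P$ by finitely many of the sets $V_y$. Let $V$ be their union, intersected with the open $\delta_0$-neighbourhood of $\hat P$.

**Lemma 9.** *If $\mu(X)=1$, there is $c_X>0$ such that every $(r,K)$-disc at a point of $V$ contains a compact subset of $W^s(X)$ of volume at least $c_X$.*

*Proof.* Take one of the finitely many $y$, and shrink $Q_y$ so that $\hat z\in V_y$ for all $z\in Q_y$. We have $\mu(Q_y\cap X)>0$. By (P3), for some $z\in Q_y$ the subdisc of $W^u_{\rm loc}(z)$ of radius $r$ contains a compact subset of $Q_y\cap X$ of positive volume. By (P2), its holonomy image in any $(r,K)$-disc at a point of $V_y$ has volume bounded below. This image lies in $W^s(X)$. ∎

Let $\Omega=\Gamma\cap V\cap\hat g^{-1}V$. This set is open, and our choices of $N$ and $P$ give $\hat\mu(\Omega^*)>1-\theta/4$. Put
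$$\Delta_\xi(m)=\#\{0\le k<m:\xi_k\notin\Omega\}-\theta m.$$

**Lemma 10.** *There are an open neighbourhood $\mathcal U$ of $\mu$ and an integer $n_0$ with the following property. If $\xi=(x,E)$, $n\ge n_0$, $e_n(x)\in\mathcal U$ and $J_n(\xi)\ge n(\Lambda-2\varepsilon)$, then $m=\lfloor n/N\rfloor$ satisfies $\Delta_\xi(m)\le-\theta m/8$.*

*Proof.* Otherwise there is a sequence of counterexamples with $n\to\infty$ and $e_n(x)\to\mu$. Along a subsequence, their $\hat f$-empirical measures converge to an invariant lift $\nu$ of $\mu$ with $\int J\,d\nu\ge\Lambda-2\theta\chi$. Lemma 5 gives $1-t\le\theta/2$, and hence $\nu(\Omega^*)>1-3\theta/4$.

Since $\Omega^*$ is open, the orbit segments eventually spend a proportion less than $3\theta/4$ of their time outside it. Then (2.2) gives $\Delta_\xi(m)\le2-\theta m/4$. This is a contradiction for large $m$. ∎

### Proof of (a)

Let $x\in Y_n$ for all large $n$. We first find a single plane $E$ with
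$$J_n(x,E)\ge n\Lambda_n(x)-o(n).\tag{4.1}$$
Let $\omega_n$ be a decomposable unit top singular vector of $\wedge^uDf^n_x$. Let $\omega$ be the wedge of $u$ independent standard Gaussian vectors in $T_xM$. Then
$$\|\wedge^uDf^n_x\,\omega\|\ge e^{n\Lambda_n(x)}|\langle\omega,\omega_n\rangle|.$$
Each $\langle\omega,\omega_n\rangle$ has the law of the determinant of a $u\times u$ Gaussian matrix, whose log-modulus is integrable. By Borel–Cantelli, $\log|\langle\omega,\omega_n\rangle|=o(n)$ almost surely. This gives (4.1).

Put $\xi=(x,E)$. By Lemma 10, $\Delta_\xi(m)\to-\infty$. Let $m$ be a time at which $\Delta_\xi$ attains its maximum. Then
$$\#\{0\le i<k:\xi_{m+i}\notin\Omega\}\le\theta k\qquad\text{for all }k.$$
Taking $k=1$ shows that $\xi_m\in\Omega\subset V$. So $\xi_m$ is within $\delta_0$ of some $\hat y\in\hat P$, and it satisfies (3.5) for every $n$.

By Lemma 8 and the compactness of $W^u_{\rm loc}(y)$, there is $z\in W^u_{\rm loc}(y)\subset\operatorname{supp}\mu$ with
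$$d(g^kz,g^{m+k}x)\le c_1\delta_0e^{-\chi Nk/2}\qquad\text{for all }k\ge0.$$
The point $g^{-m}z$ has the required property. ∎

### Proof of (b)

Replacing $X$ by $\bigcap_{n\in\mathbb Z} f^nX$, we may assume that $X$ is invariant. Then $W^s(X)$ is invariant. It is analytic, hence universally measurable.

Let $\mathcal H\subset\hat M$ be the Borel set of those $\xi$ that have infinitely many hyperbolic times $m$ with $\xi_m\in V$. If $\liminf_m\Delta_\xi(m)=-\infty$, then $\xi\in\mathcal H$. Indeed, infinitely many $m$ then satisfy $\Delta_\xi(m)\le\Delta_\xi(k)$ for all $k<m$. Each such $m$ is a hyperbolic time, and the case $k=m-1$ gives $\xi_{m-1}\in\Omega$, so $\xi_m\in V$.

**Claim.** *Let $D$ be a smooth embedded open $u$-disc. Almost every $x\in D$ with $(x,T_xD)\in\mathcal H$ belongs to $W^s(X)$.*

Let $Z$ be a compact set of such points that is disjoint from $W^s(X)$. By inner regularity, it suffices to show that $\operatorname{vol}_DZ=0$. Let $O\supset Z$ be open in $D$. For each $x\in Z$ choose a hyperbolic time $m(x)$ with $\xi_{m(x)}\in V$, so large that Lemma 7 applies and
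$$D(x):=D_{m(x)}(x,r)\subset O.$$

Successively for $m=1,2,\dots$, select a maximal family of sets $D(x)$ with $m(x)=m$ that are disjoint from each other and from all sets already selected. These sets have nonempty interior, so we obtain a countable family $D(x^i)$. Write $m_i=m(x^i)$.

For every $x\in Z$, the set $D(x)$ meets some $D(x^i)$ with $m_i\le m(x)$. By Lemma 7(2), $g^{m_i}x$ is joined to $g^{m_i}x^i$ by a path in $g^{m_i}D$ of length at most $4r$. A path from the centre to the boundary of the disc $g^{m_i}D_{m_i}(x^i,9r)$ has length at least $9r/2$. Therefore
$$Z\subset\bigcup_iD_{m_i}(x^i,9r).$$

By Lemma 9, $D(x^i)$ contains a compact set $F_i\subset W^s(X)$ with $\operatorname{vol}(g^{m_i}F_i)\ge c_X$. The discs $g^{m_i}D_{m_i}(x^i,9r)$ have uniformly bounded volume. Lemma 7(3) therefore gives a constant $c'$, independent of $i$ and $O$, with
$$\operatorname{vol}_DD_{m_i}(x^i,9r)\le c'\operatorname{vol}_DF_i.$$
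The sets $F_i$ are disjoint subsets of $O\setminus Z$. Hence $\operatorname{vol}_DZ\le c'\operatorname{vol}_D(O\setminus Z)$. The right side can be made arbitrarily small, which proves the Claim.

Now cover $M$ by finitely many coordinate cubes. In one cube, let $E_I(x)$ be the coordinate $u$-planes. Their $u$-vectors form a basis of $\wedge^uT_xM$, so
$$\max_IJ_n(x,E_I(x))\ge n\Lambda_n(x)-O(1).$$
If $x$ lies in infinitely many $Y_n$, then for some $I$, Lemma 10 applies to $(x,E_I(x))$ for infinitely many $n$. Thus $(x,E_I(x))\in\mathcal H$. Apply the Claim to each coordinate plaque and use Fubini's theorem. ∎

## 5. Proof of Theorem 2

Lemma 5, applied to limits of empirical measures of planes realizing $\Lambda_{n_j}(x_j)$, gives $\limsup_j\Lambda_{n_j}(x_j)\le\Lambda$.

The lower bound is the main point. The orbits need not stay near $\operatorname{supp}\mu$ a priori, and no splitting is given along them. We construct a suitable plane by induction on time.

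For $\rho>0$, let $O_\rho$ be the set of $x\in M$ such that every $\xi$ over $x$ with $d(\xi,\Sigma)\le\rho$ lies in $\Gamma$. It is open, being the complement of the projection of a compact set. As $\rho\downarrow0$, these sets increase to $\{x:\Sigma_x\subset\Gamma\}$. By (2.3) and the invariance of $\Sigma$, we can fix $\rho$ with $\mu(O_\rho^*)>1-\theta/8$.

Choose $\delta\le\delta_0$ with $c_1\delta^\alpha\le\rho$. Let $O$ be the intersection of $O_\rho$ with the projection of the open $\delta$-neighbourhood of $\hat P$. Then $O$ is open and $\mu(O^*)>1-\theta/4$.

**Step 1: a starting time.** Changing $n_j$ by less than $N$, we may assume $n_j=Nm_j$. Let $s_j\in[0,m_j]$ maximize
$$\Delta_j(s)=\#\{0\le k<s:g^kx_j\notin O\}-\theta s.$$
We claim that $s_j/m_j\to0$. Otherwise $s_j\ge cm_j$ along a subsequence, for some $c>0$. Every limit of $e_{Ns_j}(x_j)$ along it is invariant and at most $\mu/c$, so it equals $\mu$ by ergodicity. Then (2.2) gives $\Delta_j(s_j)<0=\Delta_j(0)$ for large $j$, a contradiction.

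Fix a large $j$, and put $x=g^{s_j}x_j$ and $n=m_j-s_j$. By maximality,
$$\#\{0\le i<k:g^ix\notin O\}\le\theta k\qquad\text{for all }k\le n.\tag{5.1}$$
In particular $x\in O$. So there is $\xi=(x,E)$ within $\delta$ of $\hat P$.

**Step 2: the plane approaches $\Sigma$.** We prove by induction that
$$d(\xi_k,\Sigma)\le c_1\delta^\alpha e^{-\alpha\lambda k/3}\qquad\text{for }0\le k\le n.\tag{5.2}$$
Suppose this holds at all times $i<k$. At those times $d(\xi_i,\Sigma)\le\rho$, so $g^ix\in O$ implies $\xi_i\in\Gamma$. By (5.1), hypothesis (3.5) holds with $k$ in place of $n$. Lemma 8 now gives (5.2) at time $k$.

**Step 3: the growth rate.** Let $\nu$ be any limit, as $j\to\infty$, of the $\hat f$-empirical measures of $\xi$ of length $Nn$. It is invariant. It projects to $\mu$ because $s_j/m_j\to0$, and it is supported on $\Sigma$ by (5.2). By (T), we have $t=1$ in Lemma 5, so $\nu=\hat\mu$. Hence $J_{Nn}(\xi)/(Nn)\to\Lambda$. Finally,
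$$n_j\Lambda_{n_j}(x_j)\ge J_{Nn}(\xi)-uLNs_j,$$
so $\liminf_j\Lambda_{n_j}(x_j)\ge\Lambda$.

It follows that, for a smaller $\mathcal U$ and all large $n$, the condition $e_n(x)\in\mathcal U$ implies $\Lambda_n(x)>\Lambda-\varepsilon$. ∎

## 6. Proof of Theorem 4

### An affine action on a thin dense set

In the open unit square centred at $0$, take the union of a small open disc about $0$ and the cone over an open dense set of directions of small measure. This gives an open dense set $U\subset\mathbb T^2$ of area less than $\varepsilon'$. It is star-shaped, hence diffeomorphic to $\mathbb R^2$.

**Lemma 11.** *There is a diffeomorphism $w:U\to\mathbb R^2$ such that the vector fields $\partial_{w_1}$, $\partial_{w_2}$ and $w_1\partial_{w_1}+w_2\partial_{w_2}$, extended by zero, are $C^\infty$ on $\mathbb T^2$.*

*Proof.* Any diffeomorphism $U\to\mathbb R^2$ gives polar coordinates $(\rho,\vartheta)$ on $U$, with $\rho\to\infty$ at $\partial U$. Choose an increasing function $\beta\to\infty$ such that $\beta(n)$ bounds the $C^n$ norms of $\rho,\cos\vartheta,\sin\vartheta,\partial_\rho,\partial_\vartheta$ on $\{1\le\rho\le n+1\}$, measured in the flat coordinates of $\mathbb T^2$.

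Call a smooth function $\varphi(\rho)$ *negligible* if $\varphi^{(j)}\beta^k\to0$ at infinity for all $j,k$. Products of negligible functions are negligible. Multiply $\partial_\rho$ or $\partial_\vartheta$ by a negligible function and by $1$, $\cos\vartheta$ or $\sin\vartheta$. All derivatives of the resulting field tend to zero at $\partial U$. By the mean value theorem, its extension by zero is smooth across $\partial U$.

There is a positive negligible function $v$: take $\sum_{n\ge0}t_n\phi(\rho-n)$, where $\phi$ is a bump function positive exactly on $(-1,1)$ and $t_n>0$ decreases fast enough. Choose an increasing diffeomorphism $R$ of $[0,\infty)$ with $R(\rho)=\rho$ near $0$ and $R'/R=1/v$ for $\rho\ge1$. For every $k$,
$$(\log(Rv^k))'=(1+kv')/v\to+\infty,$$
so $1/R=o(v^k)$. By induction, $(1/R)^{(j)}$ equals $R^{-1}v^{-j}$ times a polynomial in $v$ and its derivatives. Hence $1/R$ is negligible.

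Set $w=R(\rho)(\cos\vartheta,\sin\vartheta)$. For $\rho\ge1$ the three fields are
$$\frac vR\cos\vartheta\,\partial_\rho-\frac{\sin\vartheta}R\,\partial_\vartheta,\qquad\frac vR\sin\vartheta\,\partial_\rho+\frac{\cos\vartheta}R\,\partial_\vartheta,\qquad v\,\partial_\rho.$$
They extend smoothly by the preceding remarks. ∎

Identify $U$ with $\mathbb R^2$ through $w$. Composing the three flows gives a smooth family of diffeomorphisms $F_{a,b}$ of $\mathbb T^2$, for $a\in\mathbb R$ and $b\in\mathbb R^2$. Each is the identity off $U$ and equals $w\mapsto e^aw+b$ on $U$.

### The diffeomorphism

In a second torus, choose six disjoint closed discs $D_0,\dots,D_5$ of the same small radius $\tau$, with $D_0$ centred at $0$. Choose smooth functions $a\le0$ and $b$ on this torus so that $F_z:=F_{a(z),b(z)}$ is

- the identity for $z\in D_0$;
- $w\mapsto w/2$ for $z\in D_1$;
- translation by $(1,0),(-1,0),(0,1),(0,-1)$ for $z\in D_2,\dots,D_5$ respectively.

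Then $\int a<0$. Let $T$ be a high power of $\begin{pmatrix}2&1\\1&1\end{pmatrix}$, with expanding eigenvalue $\Theta$ and corresponding unit eigenvector $e^u$. Define
$$f(z,w)=(Tz,F_z(w)).$$

The bundle $E^{cs}=E^s_T\oplus\mathbb R^2$ is invariant, and $\|Df|E^{cs}\|$ has a bound independent of the power. On the quotient by $E^{cs}$, the derivative multiplies by $\Theta$. Take $\Theta$ larger than that bound. The graph transform on continuous lines transverse to $E^{cs}$ is then a contraction. Its fixed point $E^u$ gives a dominated splitting $E^{cs}\oplus E^u$.

The unstable foliation of $T$ is minimal, so for a high enough power we also have:

$(\ast)$ For each $i$, the image under $T$ of any unstable segment of length $\tau$ contains a segment of length $\tau$ whose midpoint lies on the local stable segment of radius $\tau/2$ through the centre of $D_i$. This subsegment lies in $D_i$.

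### The measure

By Birkhoff's theorem, the series
$$\gamma(z)=\sum_{k\ge1}\exp\Big(\sum_{i=1}^{k-1}a(T^{-i}z)\Big)\,b(T^{-k}z)$$
converges for Lebesgue almost every $z$. It satisfies $\gamma(Tz)=F_z(\gamma(z))$. Let $\mu$ be the image of Lebesgue measure under $z\mapsto(z,\gamma(z))$. Then $(f,\mu)$ is isomorphic to $(T,\operatorname{Leb})$, so it is mixing and has entropy $\log\Theta$.

Typical orbits return infinitely often to a compact subset of $\mathbb T^2\times U$, so the fibre exponents can be computed in the coordinate $w$. The exponents of $\mu$ are therefore $\log\Theta$ along $E^u$, and $-\log\Theta,\int a,\int a$ along $E^{cs}$. Thus $\mu$ is hyperbolic and satisfies the entropy formula. It is SRB by [LY], and it is a hyperbolic dominated $cu$-Gibbs state in the sense of [AP].

The complement of $\mathbb T^2\times U$ is closed, invariant and $\mu$-null, so it is disjoint from $B(\mu)$. Hence $\operatorname{Leb}B(\mu)<\varepsilon'$.

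### The support

Call a curve *admissible* if it lies in $\operatorname{supp}\mu$ and is the graph of a continuous map from a closed unstable segment of length $\tau$ to $U=\mathbb R^2$. Such a curve exists: by (2.1), iterate a small piece of a typical local unstable manifold.

By $(\ast)$, we can iterate an admissible curve and pass to admissible subcurves so as to follow any finite itinerary among the discs $D_i$. The semigroup generated by the corresponding fibre maps contains every map $w\mapsto2^{-n}(w+k)$ with $n\ge1$ and $k\in\mathbb Z^2$. So, given $w_0\in\mathbb R^2$ and $\zeta>0$, there is an admissible curve whose fibre coordinate stays within $\zeta$ of $w_0$. By $(\ast)$, we can also arrange that the midpoint $z_*$ of its base lies on the local stable segment of $0$ of radius $\tau/2$.

Let $|t|\le\tau/2$. The point $z_*+\Theta^{-n}te^u$ lies in the base of this curve. Its iterates up to time $n$ stay in $D_0$, so the fibre coordinate does not change along them. Its $n$-th iterate tends to $te^u$ as $n\to\infty$. Since $\zeta$ is arbitrary, $(te^u,w_0)\in\operatorname{supp}\mu$.

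As $U$ is dense, $\operatorname{supp}\mu$ contains $\{te^u:|t|\le\tau/2\}\times\mathbb T^2$. The forward iterates of this set are dense, so $\operatorname{supp}\mu=\mathbb T^4$. Since $\mu$ is mixing and has full support, $f$ is topologically mixing. ∎
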